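\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\PF}{{\mathbb F}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\Bs}{{\rm Bs}\,}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\labelenumi}{{\rm \roman{enumi})}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Normal Fano varieties of coindex three with base points in the fundamental system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

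A Fano variety is normally studied through the map given by its fundamental system, so the varieties on which this system has base points must be found separately. This was done by Iskovskikh for smooth threefolds (\cite{Isk}) and by Jahnke and Radloff for canonical Gorenstein threefolds (\cite{JR}). Here we solve the problem for coindex three in every dimension, assuming only that the variety is normal with Cartier canonical divisor. It also turns out that five families of canonical threefolds have to be added to the list in \cite{JR}.

By a {\em Mukai pair} $(X,H)$ we mean a normal complex projective variety $X$ of dimension $n \ge 3$ with an ample Cartier divisor $H$ such that
\[{-}K_X \sim (n-2)H.\]
We do not assume that $X$ is log canonical or Cohen--Macaulay. For $n=3$ this is any normal threefold with ${-}K_X$ ample and Cartier.

\begin{theorem} \label{main}
The Mukai pairs $(X,H)$ of dimension $n$ with $\Bs|H| \neq \emptyset$ are exactly the following.
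\begin{enumerate}
\item $X$ is a normal complete intersection
\[Q(s) = 0, \qquad y^2 = x^3 + A_4(s)x + A_6(s)\]
in $\PN(1^{n+1},2,3)$, where $Q, A_4, A_6$ are forms of degrees $2,4,6$ in the linear variables. Here $H^n = 2$ and $\Bs|H|$ is a point.
\item $X = X(a;A_4,A_6)$ (see below), where $4A_4^3 + 27A_6^2 \ne 0$ and the type $a = (a_1, \dots, a_{n-1})$ satisfies
\[a_1 \ge \dots \ge a_{n-1} \ge 0, \qquad g := a_1 + \dots + a_{n-1} \ge 3, \qquad a_1 \ge g-2.\]
Here $H^n = 2g-2$ and $\Bs|H| \simeq \PN_1 \subset X_{\rm reg}$. The system $|H|$ maps $X$ onto the rational normal scroll $W$ of type $a$.
\item $X = {\rm Proj}\, \big(\bigoplus_{t \ge 0} H^0(S,tL)\big)[s_1, \dots, s_{n-2}]$, $\deg s_i = 1$, is the cone over a polarized abelian surface $(S,L)$ with $\Bs|L| \ne \emptyset$. Here $\Bs|H| \simeq \Bs|L|$.
\end{enumerate}
In each case $H = \sO_X(1)$.
\end{theorem}

\noindent To define the varieties in ii), give $\KC[u,v,z_1, \dots, z_{n-1},x,y]$ the bigrading
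\[\begin{array}{c|c|c|c}
u,\ v & z_i & x & y\\ \hline
(0,1) & (1,-a_i) & (2,4-2g) & (3,6-3g)
\end{array}\]
and let $A_k \in \KC[u,v,z_1,\dots,z_{n-1}]$ have bidegree $(k,k(2-g))$. Then
\[R(a;A_4,A_6) = \bigoplus_{t \ge 0} \Big(\KC[u,v,z,x,y]/(y^2 - x^3 - A_4x - A_6)\Big)_{(t,0)},\]
and $X(a;A_4,A_6) = {\rm Proj}\, R(a;A_4,A_6)$. The singularities can be read off from the equation. In the next statement trailing zeros of $a$ are omitted.

\begin{theorem} \label{can}
Every type in Theorem~\ref{main}, ii) is realized by a log canonical variety. It is realized by a variety with canonical singularities if and only if it is one of
\[(g), \ \ 3 \le g \le 12; \qquad (g-1,1), \ \ 3 \le g \le 8; \qquad (2,2); \qquad (1,1,1).\]
These are $17$ types for $n = 3$ and $18$ types for each $n \ge 4$.
\end{theorem}

For $n = 3$, the types $(2,1)$, $(2,2)$ and $(g)$ are the cases (a), (b) and (c) of \cite[Theorem~1.1]{JR}. The types $(g-1,1)$ with $4 \le g \le 8$ are missing there. They are canonical Gorenstein Fano threefolds of degrees $6, 8, 10, 12, 14$, for which $W$ is the Hirzebruch surface $\Sigma_2, \dots, \Sigma_6$, respectively. See Remark~\ref{gap}.

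The main step towards arbitrary singularities is the following general elephant theorem.

\begin{theorem} \label{eleph}
Let $(X,H)$ be a Mukai pair. Then $|H| \ne \emptyset$, the singularities of $X$ are canonical near $\Bs|H|$, and the general member of $|H|$ is a normal variety. Unless $(X,H)$ is a cone over a polarized abelian surface, the ring $\bigoplus_{t} H^0(X,tH)$ is Gorenstein; in particular $X$ is Cohen--Macaulay.
\end{theorem}

For canonical singularities, good members of $|H|$ were found by Shokurov and Reid in dimension three (\cite{Sh}, \cite{Re}) and by Mella and Ambro in general (\cite{Me}, \cite{Am}); Ambro also proved $\dim \Bs|H| \le 1$. Beyond that case, the closest work is by Ishii (\cite{Ish}) and by Beltrametti, H\"oring and Novelli (\cite{BHN}). Their results describe the non--canonical locus of a Mukai pair when it has the smallest possible dimension or when $X$ is log canonical. We take from them the idea of contracting rays which are positive on the discrepancy divisor, and treat the remaining case in sections~\ref{modif} and~\ref{locus}. The elliptic fibration over $W$ used in section~\ref{curve} is the one studied in \cite{Isk} and \cite{JR}.

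%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

Throughout, $d = n-2$ and $R(X) = \bigoplus_{t \ge 0} H^0(X,tH)$. Pullbacks and restrictions of $H$ are again called $H$. We use the terminology and the standard results of \cite{KM}, and the following theorems.

\begin{theorem}[Andreatta--Tasin, {\cite[Theorem~1.1 and its proof]{AT}}] \label{AT}
Let $Y$ be projective, $\KQ$--factorial and terminal of dimension $d+2$, and let $L$ be an ample Cartier divisor. Let $\phi\colon Y \to Y_1$ be a birational contraction of an extremal ray on which $K_Y + dL$ is negative. Then $\phi$ is the weighted blowup of a smooth point with weights $(1,1,b,\dots,b)$. With $E$ the exceptional divisor,
\[K_Y = \phi^*K_{Y_1} + (db+1)E, \qquad L = \phi^*\phi_*L - bE.\]
\end{theorem}
\noindent Note that $E^2\cdot({-}bE)^d = -1$.

\begin{theorem}[Beltrametti--H\"oring--Novelli, {\cite[Theorems~1.3 and 1.4]{BHN}}] \label{BHN}
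Let $(X,H)$ be a Mukai pair whose non--canonical locus $Z$, with its reduced structure, is not empty.
\begin{enumerate}
\item If $\dim Z < d$, then $X$ is log canonical and is a generalized cone with vertex $Z \simeq \PN_{d-1}$.
\item If $X$ is log canonical, then $Z$ is a projective space or a quadric, and $H|_Z$ is globally generated.
\end{enumerate}
\end{theorem}

Let $L$ be a nef and big Cartier divisor on a normal projective variety $V$ of dimension $m$. The {\em sectional genus} is the integer defined by $2g(V,L) - 2 = (K_V + (m-1)L)\cdot L^{m-1}$.

\begin{theorem}[Fujita, \cite{Fu1}/H\"oring, \cite{Ho}] \label{genus}
We have $g(V,L) \ge 0$. If $g(V,L) = 0$, then $L$ is the pullback of $\sO(1)$ under a birational morphism onto a variety of minimal degree.
\end{theorem}

\begin{theorem}[Ambro, {\cite[Main Theorem and section~4]{Am}}] \label{nonvan}
Let $(V,\Theta)$ be a projective klt pair and $L$ an ample Cartier divisor with ${-}(K_V + \Theta) \equiv rL$, where $r \ge 0$ and $r > \dim V - 3$. Then $H^0(V,L) \ne 0$.
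\end{theorem}

\begin{theorem}[Fujino, {\cite[Theorem~11.1]{Fn}}/Fujino--Gongyo, {\cite[Theorem~1.2]{FG1}}] \label{centre}
Let $(X,\Theta)$ be a projective pair with $\Theta \ge 0$, and let $V$ be a minimal lc centre disjoint from the non--lc locus.
\begin{enumerate}
\item If $L$ is Cartier and $L - (K_X + \Theta)$ is ample, then $H^0(X,L) \to H^0(V,L)$ is surjective.
\item If $(X,\Theta)$ is lc, then $(K_X + \Theta)|_V \sim_{\KQ} K_V + \Theta_V$ for a klt pair $(V,\Theta_V)$.
\end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Terminal Modification} \label{modif}

In this section and the next, $(X,H)$ is a Mukai pair and $X$ is not canonical. By \cite{BCHM} there is a birational morphism $\mu\colon Y \to X$ with $Y$ projective, $\KQ$--factorial and terminal, and $K_Y$ $\mu$--nef. By the negativity lemma
\[K_Y + \Delta + dH \sim 0,\]
where $\Delta \ne 0$ is an effective, integral, $\mu$--exceptional divisor. Let $Z \subset X$ be the subscheme with ideal $\sJ = \mu_*\sO_Y({-}\Delta)$. Its support $\mu(\Delta)$ is the non--canonical locus, and $\dim Z \le d$. Kawamata--Viehweg vanishing gives
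\begin{equation} \label{van}
R^i\mu_*\sO_Y({-}\Delta) = 0, \qquad H^i(Y,tH - \Delta) = 0 \qquad (i > 0,\ t > -d).
\end{equation}
Hence $\mu_*\sO_{\Delta} = \sO_Z$, and for $t > 0$ every element of $H^0(\Delta,tH) = H^0(Z,tH)$ extends to $X$.

\begin{lemma} \label{mmp}
There are morphisms
\[Y = Y_0 \lra Y_1 \lra \cdots \lra Y_r = Y' \stackrel{\pi}{\lra} T\]
with the following properties. Each $\phi\colon Y_j \to Y_{j+1}$ is a weighted blowup as in Theorem~\ref{AT}. The images $H_j$ of $H$ are nef and Cartier, and with $\Delta_j$ the image of $\Delta$,
\begin{equation} \label{step}
H_j = \phi^*H_{j+1} - bE, \qquad \Delta_j = \phi^*\Delta_{j+1} - E.
\end{equation}
The map $\pi$ is a Mori fiber space, $H' = H_r$ and $\Delta' = \Delta_r$ are $\pi$--ample, and $\dim T \le 2$. If $\dim T = 2$, then the general fiber is $\PN_d$, on which $H'$ and $\Delta'$ are hyperplanes.
\end{lemma}

\begin{proof}
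Assume that $H_j$ is nef and Cartier, that $\Delta_j \ne 0$, and that $K_{Y_j}$ is nonnegative on all $H_j$--trivial curves. This holds for $j = 0$. Since $K_{Y_j} + dH_j \sim -\Delta_j$ is not nef, it is negative on an extremal ray. The ray is $K_{Y_j}$--negative, hence $H_j$--positive.

If its contraction $\phi$ is birational, apply Theorem~\ref{AT} to $H_j$ plus the pullback of a sufficiently ample divisor. This gives (\ref{step}). It follows that $H_{j+1}$ is nef and $\Delta_{j+1} \ne 0$. Moreover the strict transform of an $H_{j+1}$--trivial curve is $H_j$--trivial and disjoint from $E$. So the assumptions hold for $j+1$, and after finitely many steps we reach a contraction $\pi$ of fiber type.

On its general fiber, of dimension $m$, we have ${-}K \equiv \tau H'$ with $\tau > d$. Theorem~\ref{genus} gives $(\tau + 1 - m)H'^m \le 2$. If $m \le d$, this forces $m = d$, $H'^m = 1$ and sectional genus zero.
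\end{proof}

Denote the map $Y \to Y'$ by $\psi$. The higher direct images of $\sO_Y$ on $T$ vanish, $T$ has rational singularities, and we put
\[q = h^1(Y,\sO_Y) = h^1(T,\sO_T).\]
A prime divisor on $Y'$ either dominates $T$ and is $\pi$--ample, or is the preimage of a divisor on $T$.

\vspace{0.2cm}

\noindent {\bf The case $T$ a surface.} Write $\Delta' = \Delta'_{\rm h} + \Delta'_{\rm v}$, where the prime divisor $\Delta'_{\rm h}$ dominates $T$ and $\Delta'_{\rm v}$ does not. Let $\Delta_{\rm h} \subset Y$ be the strict transform of $\Delta'_{\rm h}$, and let $C \subset T$ be a general very ample curve. The fibers of $\pi$ over $C$ are Cohen--Macaulay of dimension $d$ and degree one, hence integral. They satisfy $h^0(H') \ge d+1$, so they are projective spaces (\cite[Theorem~1.1]{Fu2}). Thus $\pi^{-1}(C) = \PN(\sE)$ for a nef bundle $\sE$, with tautological class $H'$. By adjunction $\Delta'$ restricts to $H' - \pi^*(\det \sE + K_T)$, whence
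\begin{equation} \label{KT}
{-}K_T\cdot C = H'^d\cdot \Delta' \cdot \pi^*C.
\end{equation}

\begin{lemma} \label{surf}
Let $0 \le D' \le \Delta'_{\rm v}$, and let the divisor $G \subset T$ be its scheme--theoretic image. If $(K_T + G)\cdot C \ge 0$, then $D' = \Delta'_{\rm v}$ and $\dim \mu(\Delta_{\rm h}) < d$.
\end{lemma}

\begin{proof}
We have $G\cdot C = H'^d\cdot D'\cdot \pi^*C$, so (\ref{KT}) gives $H'^d\cdot (\Delta' - D')\cdot \pi^*C \le 0$. Each component of $\Delta'_{\rm v} - D'$ would contribute a positive amount. Hence $D' = \Delta'_{\rm v}$, and since $\psi$ is an isomorphism over $\pi^{-1}(C)$,
\[H^d\cdot \Delta_{\rm h}\cdot (\pi\psi)^*C = 0.\]
If $\dim \mu(\Delta_{\rm h}) = d$, this says that the curves in the general fiber of $\mu|_{\Delta_{\rm h}}$ are contracted by $\pi\psi$. That is impossible, because $H$ is ample on the general fiber of $\pi\psi$.
\end{proof}

We return to arbitrary $T$. For an integral divisor $0 \le D \le \Delta$ put
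\[\lambda(D) = \tfrac{1}{2}\, D\cdot(\Delta - D)\cdot H^d = \lambda(\Delta - D),\]
and likewise on each $Y_j$. The next lemma replaces the numerical connectedness of anticanonical curves on a rational surface.

\begin{lemma} \label{conn}
Let $0 \le D \le \Delta$ with $D \ne 0$, and put $D' = \psi_*D$.
\begin{enumerate}
\item If $D' = 0$, then $\lambda(D) > 0$.
\item If $D' \ne 0$ and $\Delta' - D'$ is $\pi$--ample, then $\lambda(D) \ge 1 - h^1(\sO_G)$, where $G \subset T$ is the scheme--theoretic image of $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_j$ be the image of $D$ on $Y_j$. The point blown up is smooth, so $D_j = \phi^*D_{j+1} - mE$ for an integer $m$. By (\ref{step}),
\[\lambda(D_j) = \lambda(D_{j+1}) + \tfrac{1}{2}m(m-1) \ge \lambda(D_{j+1}).\]
If $D_{j+1} = 0 \ne D_j$, then $m < 0$ and the inequality is strict. This proves i).

Since $Y'$ is smooth in codimension two, Riemann--Roch gives
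\begin{equation} \label{RR}
\chi(\sO_{D'}(tH')) = H'^{d+1}\cdot D'\,\frac{t^{d+1}}{(d+1)!} - \frac{(K_{Y'} + D')\cdot D'\cdot H'^d}{2}\,\frac{t^d}{d!} + O(t^{d-1}).
\end{equation}
Taking the $d$--th difference we obtain
\[\lambda(D') = \sum_{j=0}^d (-1)^j\binom{d}{j}\Big(\chi(Y',{-}jH') - \chi(Y',{-}D' - jH')\Big).\]
For each divisor $N$ on the right, $N - K_{Y'}$ is $\pi$--ample, so the higher direct images of $\sO_{Y'}(N)$ vanish. For $j > 0$ the direct image vanishes as well. Hence
\[\lambda(D) \ge \lambda(D') = \chi(\sO_T) - \chi(\pi_*\sO_{Y'}({-}D')) = \chi(\sO_G) \ge 1 - h^1(\sO_G). \qedhere\]
\end{proof}

\begin{lemma} \label{sect}
Let $\sigma \in H^0(Y,tH)$ have nonzero restriction to $\Delta$. Let $\Delta - D$ be the largest divisor contained in both $\Delta$ and ${\rm div}(\sigma)$. Then $D \ne 0$ and $\lambda(D) \le 0$.
\end{lemma}

\begin{proof}
Write ${\rm div}(\sigma) = \Delta - D + N$. Then $N \ge 0$ has no component in common with $D$. As $D$ is $\mu$--exceptional, $0 = tH^{d+1}\cdot D = 2\lambda(D) + N\cdot D\cdot H^d \ge 2\lambda(D)$.
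\end{proof}

\begin{lemma} \label{coh}
Assume $\dim Z = d$.
\begin{enumerate}
\item If $T$ is a surface, then $K_T\cdot C < 0$.
\item $H^k(Y,tH) = 0$ for $k \ge 2$, $t \ge 0$. In particular $R^k\mu_*\sO_Y = 0$ for $k \ge 2$.
\item $\chi(\sO_{\Delta}(tH)) = (1-q)\binom{t+d-1}{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Otherwise Lemma~\ref{surf} gives $\Delta'_{\rm v} = 0$ and $\dim \mu(\Delta_{\rm h}) < d$. Then $\Delta - \Delta_{\rm h}$ is $\psi$--exceptional, and it is nonzero because $\dim Z = d$. But $H^d\cdot \Delta_{\rm h} \equiv 0$, so $\lambda(\Delta - \Delta_{\rm h}) = 0$, contradicting Lemma~\ref{conn}.

ii) By relative vanishing, $R\phi_*\sO(tH_j)$ is a subsheaf of finite colength of $\sO(tH_{j+1})$, and $R^i\pi_*\sO(tH') = 0$ for $i > 0$. So for $k \ge 2$,
\[H^k(Y,tH) = H^k(Y',tH') = H^k(T,\pi_*\sO(tH')).\]
If this is nonzero, then $k = \dim T = 2$ and there is a nonzero map $\pi_*\sO(tH') \to \omega_T$. On a general $C$ it gives a nonzero map from the nef bundle $S^t\sE$ to a line bundle of negative degree, which is absurd.

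iii) Formula (\ref{RR}) applies equally to $\Delta \subset Y$, and shows that this polynomial has degree less than $d$. By (\ref{van}), $\chi(Y,tH-\Delta) = 0$ for $-d < t \le 0$. By Serre duality, $\chi(Y,tH) = 0$ for $-d < t < 0$. So the polynomial vanishes at $-1, \dots, 1-d$, and its value at $0$ is $\chi(\sO_Y) = 1-q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Non--Canonical Locus} \label{locus}

\begin{proposition} \label{free}
$\Bs|H| \cap Z = \emptyset$.
\end{proposition}

If $X$ is log canonical, then $Z$ is reduced, and the claim follows from Theorem~\ref{BHN} and (\ref{van}). We therefore assume that $X$ is not log canonical. Then $\dim Z = d$ by Theorem~\ref{BHN}, and Lemma~\ref{coh} applies. There are two cases.

\begin{proof}[Proof in the case $q = 0$]
We show that $(Z,H) \simeq (\PN_d,\sO(1))$, which suffices by (\ref{van}).

\vspace{0.2cm}

1.)~{\em $Z$ is of pure dimension $d$ and satisfies $S_2$.} Let $\xi \in Z$ be a scheme point of codimension $c$ in $X$. Locally $\sJ \simeq R\mu_*\omega_Y$, so by duality $H^i_{\xi}(\sJ)$ is the Matlis dual of $(R^{c-i}\mu_*\sO_Y)_{\xi}$. By Lemma~\ref{coh} it vanishes for $i \le c-2$. Since $X$ is normal, we get $H^0_{\xi}(\sO_Z) = 0$ for $c \ge 3$ and $H^1_{\xi}(\sO_Z) = 0$ for $c \ge 4$.

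\vspace{0.2cm}

2.)~{\em $Z$ is integral.} If not, some $\sigma \in H^0(X,tH)$ is nonzero on the scheme $Z$, but vanishes at all points of an irreducible component. Take $D$ from Lemma~\ref{sect}, so $\lambda(D) \le 0$. The image of $\Delta - D$ contains that component, and $\sigma|_Z$ is supported on $\mu(D)$. By 1.), both $\mu(D)$ and $\mu(\Delta - D)$ have dimension $d$.

Interchanging $D$ and $\Delta - D$ if necessary, we may assume that $\Delta' - D'$ is $\pi$--ample. By Lemma~\ref{conn}, $D' \ne 0$ and $H^1(\sO_G) \ne 0$. As $q = 0$, the ideal sheaf of $G$ has nonzero $H^2$. So $T$ is a surface, $G$ is a divisor, and $H^0(T,K_T + G) \ne 0$. By Lemma~\ref{surf}, the divisor $N = \Delta - D - \Delta_{\rm h} \ge 0$ is $\psi$--exceptional and $\dim \mu(\Delta_{\rm h}) < d$. The latter implies $N \ne 0$ and $\lambda(N) = \lambda(\Delta - D) \le 0$. This contradicts Lemma~\ref{conn}.

\vspace{0.2cm}

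3.)~Write
\[P(t) = \chi(\sO_Z(tH)) = e\,\frac{t^d}{d!} + \beta\,\frac{t^{d-1}}{(d-1)!} + \cdots.\]
Let $\sK^i$ be the cohomology sheaf in degree $i-n$ of the dualizing complex of $X$. Then $\sK^0 = \sO_X({-}dH)$, and $\dim {\rm Supp}\, \sK^i \le d-i$ for $i > 0$ because $X$ is $S_2$. Duality gives
\begin{align*}
(-1)^n\chi(X,{-}(t+d)H) &= \sum_i (-1)^i\chi(\sK^i((t+d)H))\\
&= \chi(X,tH) - \epsilon\,\frac{t^{d-1}}{(d-1)!} + \cdots
\end{align*}
with $\epsilon \ge 0$. Substitute $\chi(X,tH) = \chi(Y,tH - \Delta) + P(t)$ on both sides and use Serre duality on $Y$. The result is
\[\chi(\sO_{\Delta}(tH)) + (-1)^dP({-}t-d) = P(t) - \epsilon\,\frac{t^{d-1}}{(d-1)!} + \cdots.\]
By Lemma~\ref{coh}, iii), this means $1 + ed - \beta = \beta - \epsilon$. Hence $2\beta \ge ed + 1$.

Let $Z^{\nu}$ be the normalization of $Z$. Then $\beta = -\frac{1}{2}K_{Z^{\nu}}\cdot H^{d-1} - \gamma$, where $\gamma \ge 0$ vanishes only if $Z$ is regular in codimension one. Therefore
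\[2g(Z^{\nu},H) - 2 = (d-1)e - 2\beta - 2\gamma \le -e - 1 - 2\gamma.\]
By Theorem~\ref{genus}, $e = 1$, $\gamma = 0$ and $(Z^{\nu},H) \simeq (\PN_d,\sO(1))$. By 1.) and Serre's criterion, $Z = Z^{\nu}$.
\end{proof}

\begin{proof}[Proof in the case $q > 0$]
By Lemma~\ref{coh}, i), $T$ is a curve or a birationally ruled surface. Its Albanese map goes onto a smooth curve $B$ of genus $q$, with general fiber a point or $\PN_1$, and the higher direct images of $\sO_T$ vanish. Let
\[\alpha\colon Y \lra B\]
be the induced map, $F$ a general fiber and $\Delta_F = \Delta|_F \ne 0$. The words horizontal and vertical now refer to $\alpha$.

\vspace{0.2cm}

1.)~{\em The general fiber.} We have $\dim F = d+1$, $\chi(\sO_F) = 1$, and $\chi(K_F + tH) = h^0(K_F + tH) = 0$ for $1 \le t \le d$. Hence
\[\chi(F,tH) = \binom{t+d}{d} + (H^{d+1}\cdot F)\binom{t+d}{d+1},\]
so $g(F,H) = 0$. Theorem~\ref{genus} gives a birational morphism $\rho\colon F \to V$ onto a variety of minimal degree. The divisor $\Delta_V = \rho_*\Delta_F \in |{-}K_V - dH|$ has degree two. Its ideal is $\omega_V(d)$ and $V$ is arithmetically Cohen--Macaulay, so $\Delta_V$ is arithmetically Cohen--Macaulay too. It is thus a quadric hypersurface in some $\PN_{d+1}$. Since $V$ has rational singularities, $R\rho_*\omega_F = \omega_V$, and so $\rho_*\sO_{\Delta_F} = \sO_{\Delta_V}$.

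Suppose that the quadric $\Delta_V$ is reduced. Then it is semi log canonical, and $(V,\Delta_V)$ is lc by inversion of adjunction (\cite{Ka}). So $(Y,\Delta)$ is lc over the generic point of $B$. Choose a general effective $\Theta \sim_{\KQ} dH$ with small coefficients. The canonical bundle formula (\cite[Theorem~3.6]{FG2}) yields
\[0 = 2q - 2 + \sum_{b \in B}(1 - c_b) + \deg M_B.\]
Here $M_B$ is nef, and $c_b \le 1$ is the largest real number such that $(Y,\Delta + \Theta + c_b\alpha^*b)$ is sub--lc over $b$. It follows that $c_b = 1$ for all $b$. Then $X$ is log canonical, which we have excluded.

Hence $\Delta_V = 2\Lambda$ for a linear space $\Lambda \simeq \PN_d$. Let $\Pi$ be the component of $\Delta$ containing the strict transform of $\Lambda$, and put $Z_1 = \mu(\Pi)$. The map $\mu|_F$ factors through a finite map $V \to X$, which sends $\Lambda$ onto $Z_1$. Since $\rho(\Delta_F) = \Lambda$, every horizontal component of $\Delta$ maps into $Z_1$. From $H^d\cdot \Pi\cdot F = 1$ we see that $\Pi \to Z_1 \times B$ is birational.

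\vspace{0.2cm}

2.)~{\em For $t > 0$, no nonzero section of $\sO_{\Delta}(tH)$ has vertical support.} Such a section would extend to $Y$, and Lemma~\ref{sect} would give a vertical $D \ne 0$ with $\lambda(D) \le 0$. But $\Delta' - D'$ is $\pi$--ample, and $G$ lies in finitely many fibers of $T \to B$, so $H^1(\sO_G) = 0$. Lemma~\ref{conn} gives $\lambda(D) > 0$, a contradiction.

Applying this to sections which vanish to high order along $Z_1$, we find that $Z_1$ is the support of $Z$. Taking $t = 1$, we find that
\[\sA = \alpha_*\sO_{\Delta}(H)\]
is torsion free. By 1.) it has rank $d+2$. For $k \ge 2$ we have $H^k(\Delta,H) = H^k(Y,H) = 0$, and $H^1(B,\sA)$ injects into $H^1(\Delta,H)$. So Lemma~\ref{coh}, iii) gives
\begin{equation} \label{chiA}
\chi(\sA) \ge \chi(\sO_{\Delta}(H)) = d(1-q).
\end{equation}

3.)~{\em We determine $\sA$.} Intersect $d$ general very ample divisors on $X$. Let $o_0$ be one of the points where the intersection meets $Z_1$, and let $S_0 \subset Y$ be its preimage, a smooth surface. Let $C_0$ be the part of the divisor $\Delta|_{S_0}$ lying over $o_0$. Pullbacks of line bundles from $X$ are trivial on $C_0$. In particular $\sO_{C_0}(H)$ and, by adjunction, $\omega_{C_0}$ are trivial. Put
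\[\sC = \alpha_*\sO_{C_0}/{\rm torsion}.\]
It has rank $C_0\cdot F = 2$. Duality for $C_0 \to B$ gives $\sC \simeq \sC^* \otimes \omega_B$, hence $\chi(\sC) = 0$.

Choose further general points $o_1, \dots, o_d \in Z_1$. The fibers of $\Pi$ over them are sections of $\alpha$ on which $H$ is trivial. Restriction to $C_0$ and to these sections defines
\[\sA \lra \sC \oplus \sO_B^{\oplus d}.\]
At a general point of $B$, this map restricts the linear forms on $\PN_{d+1} \supset 2\Lambda$ to $d+1$ general points of $\Lambda$ and to a tangent vector transversal to $\Lambda$ at one of them. It is therefore generically bijective, hence injective. The target has Euler characteristic $d(1-q)$. By (\ref{chiA}), the map is an isomorphism.

The constant sections of the target now show that sections of $H$ on $\Delta$, and hence on $X$, take arbitrary values at $o_0, \dots, o_d$. So $H^0(X,H) \to H^0(\Lambda,\sO(1))$ is surjective. As $\Lambda$ maps onto the support of $Z$, we are done.
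\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The General Elephant} \label{ladder}

Now let $(X,H)$ be any Mukai pair, and $Z$ its possibly empty non--canonical locus. With Proposition~\ref{free} at hand, we can argue as in \cite{Am} and \cite{Me}.

\begin{proposition}
$|H|$ is not empty, and its general member is a normal variety which is canonical near $\Bs|H|$.
\end{proposition}

\begin{proof}
We have $|H| \ne \emptyset$ by Proposition~\ref{free} if $Z \ne \emptyset$, and by Theorem~\ref{nonvan} otherwise. Let $D \in |H|$ be general and $U = X \setminus Z \supset \Bs|H|$. Outside $\Bs|H|$, Bertini's theorem shows that $D$ is normal and that $(U,D)$ is plt. Let $c \le 1$ be the lc threshold of $D$ on $U$.

If $(U,D)$ is not plt, then $(U,cD)$ has a minimal lc centre $V \subset \Bs|H|$. By Theorem~\ref{centre}, i), $H^0(X,H) \to H^0(V,H)$ is surjective, so $H^0(V,H) = 0$. The canonical modification $X^+ \to X$ is an isomorphism over $U$, and $(X^+,cD)$ is lc, since $|H|$ is free near $Z$. Theorem~\ref{centre}, ii) gives a klt pair with ${-}(K_V + \Theta_V) \equiv (d-c)H$. As $d - c \ge d-1 > \dim V - 3$, this contradicts Theorem~\ref{nonvan}.

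So $(U,D)$ is plt. Then $D \cap U$ is normal, klt and Gorenstein, hence canonical. Being ample, $D$ is connected.
\end{proof}

By adjunction and induction we get a ladder of normal varieties
\[X = X_n \supset X_{n-1} \supset \dots \supset X_2 = S, \qquad K_S \sim 0.\]
Either $S$ is abelian or $H^1(S,\sO_S) = 0$ (cf. \cite{Um}). This is clear if $S$ has only Du Val singularities. Otherwise its minimal resolution carries a nonzero effective anticanonical divisor which is contracted in $S$. The resolution is then ruled, and this divisor dominates the base of the ruling. So every morphism from $S$ to an abelian variety is constant, which for a normal projective variety means $H^1(S,\sO_S) = 0$.

\begin{proposition} \label{lift}
If $S$ is abelian, then $X$ is the cone over $(S,H)$. Otherwise there is a regular sequence $s_1, \dots, s_d \in H^0(X,H)$ with
\[R(X)/(s_1, \dots, s_d) = R(S),\]
and both rings are Gorenstein.
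\end{proposition}

\begin{proof}
Let $S$ be abelian. Then $X$ is smooth along $S$, so $Z \cap S = \emptyset$ and $\dim Z < d$. If $Z$ were empty, Kodaira vanishing on $X$ would give $H^1(S,\sO_S) = 0$. So $X$ is a cone with vertex $\PN_{d-1}$ by Theorem~\ref{BHN}, and its base is the general surface section $S$.

Otherwise $H^1(S,tH) = 0$ for all $t$: for $t < 0$ because $S$ is normal, and for $t > 0$ by duality. Hence $R(S)$ is Gorenstein. If $H^1(X_{k-1},tH) = 0$ for all $t$, then $H^1(X_k,(t-1)H) \to H^1(X_k,tH)$ is always surjective. These groups vanish for $t \ll 0$, hence for all $t$. So every $R(X_k) \to R(X_{k-1})$ is surjective.
\end{proof}

This completes the proof of Theorem~\ref{eleph}. Conversely, the cone over a polarized abelian surface $(S,L)$ is a Mukai pair, and $H^0(X,H)$ is spanned by $H^0(S,L)$ and the $s_i$. This settles case iii) of Theorem~\ref{main}.

For the classification it remains to consider the case $H^1(S,\sO_S) = 0$ and $\Bs|H| \ne \emptyset$. By Proposition~\ref{lift}, $|H|$ has the same base scheme on $X$ and on $S$. Let $S' \to S$ be the minimal resolution of the Du Val points; the other singular points are left alone. Then $S'$ is smooth along $\Bs|H|$, and Saint--Donat's description of base points on K3 surfaces (\cite{SD}) carries over to $S'$.

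\begin{lemma} \label{SD}
Write $H^n = 2g-2$. Then $g \ge 2$ is an integer, $h^0(S,tH) = (g-1)t^2 + 2$ for $t > 0$, and on $S'$
\[|H| = \Gamma + |gf|,\]
where $|f|$ is a free elliptic pencil and $\Gamma \simeq \PN_1$ is a section with $\Gamma^2 = -2$. For $t \ge 2$ the map $H^0(S',tH) \to H^0(\Gamma,tH)$ is surjective.
\end{lemma}

\begin{proof}
Let $D$ be a nef and big Cartier divisor on $S'$. Then $H^1(S',{-}D)$ injects into the corresponding group on a resolution, so it vanishes. Hence $H^1(S',D) = 0$ and $h^0(D) = 2 + D^2/2$. We also use the following consequence of the Hodge index theorem: if $H \sim D + N$ with $D$ nef, $N \ge 0$ and $D^2 = H^2$, then $H\cdot N = D\cdot N = N^2 = 0$, so $N = 0$.

Write $|H| = |M| + N$ with $N$ the fixed part; both divisors are Cartier. Suppose $M^2 > 0$. Then $h^0(M) = h^0(H)$ gives $M^2 = H^2$, so $N = 0$. A general $C \in |H|$ is reduced and lies in $S'_{\rm reg}$. If $C$ is irreducible, then $\omega_C = \sO_C(H)$ is globally generated and its sections extend, so $|H|$ is free. If $C$ is reducible, then $|H|$ is composed with a pencil and $C \equiv kC_1$ with $k \ge g$. This gives $2g-2 = k^2C_1^2 \ge g^2$. Both are impossible.

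So $M^2 = 0$, and $M \sim gf$ for a free elliptic pencil $|f|$. From $2g-2 \ge gH\cdot f$ we get $H\cdot f = 1$. Hence $N$ contains a section $\Gamma$. The divisor $\Gamma + gf$ is nef of square $2g-2$, so $N = \Gamma$. Finally, $tH - \Gamma \sim (t-1)H + gf$ is nef and big for $t \ge 2$, so its $H^1$ vanishes.
\end{proof}

Since $H\cdot \Gamma = g-2$, the base locus on $X$ is a point for $g = 2$ and a curve for $g \ge 3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Case $g = 2$}

A normal complete intersection as in Theorem~\ref{main}, i) avoids the singular points of $\PN(1^{n+1},2,3)$. By adjunction it is a Mukai pair, and $(0:\dots:0:1:1)$ is its only base point. For $n = 3$ compare \cite{Me} and \cite{JR}.

\begin{proposition}
If $g = 2$, then $X$ is as in Theorem~\ref{main}, i).
\end{proposition}

\begin{proof}
By Lemma~\ref{SD}, $H^0(S,H)$ generates the coordinate ring $P$ of a conic, and there are $x \in H^0(S',2H)$ and $y \in H^0(S',3H)$ not vanishing on $\Gamma$. On the generic fiber of $|f|$, the monomials $x^iy^j$ with $j \le 1$ have distinct pole orders at $\Gamma$. So they are linearly independent over $P$. In degree $t > 0$ the $P$--module they generate has dimension $t^2 + 2$, hence it is $R(S)$. Thus $R(S)$ is defined by the conic and one sextic relation, which involves both $y^2$ and $x^3$.

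By Proposition~\ref{lift}, these generators and relations lift to $R(X)$, with $d$ further generators of degree one. The lifted quadric does not involve $x$, since its reduction modulo $(s_1, \dots, s_d)$ does not. Completing the square and the cube puts the sextic in the stated form.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Examples for the Case $g \ge 3$} \label{examples}

Let $a, A_4, A_6$ be as in Theorem~\ref{main}, ii). The bigrading defines a free action of $(\KC^*)^2$ on
\[\{y^2 = x^3 + A_4x + A_6\} \setminus \big(\{u = v = 0\} \cup \{z = x = y = 0\}\big).\]
The quotient $\widetilde{X}$ is a family of sextics in $\PN(1^{n-1},2,3)$ over $\PN_1$. Let $H$ and $F$ be the line bundles of bidegrees $(1,0)$ and $(0,1)$. The bidegrees of the variables add up to $(n+4,12-6g)$, and the equation has bidegree $(6,12-6g)$. So ${-}K_{\widetilde{X}} = (n-2)H$.

The variety $\widetilde{X}$ is smooth along the curve $\Gamma = \{z = 0\} \simeq \PN_1$. Away from $\Gamma$ it is fibered in affine Weierstrass cubics over
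\[\PF(a) = \PN(\sO_{\PN_1}(a_1) \oplus \dots \oplus \sO_{\PN_1}(a_{n-1})),\]
and the general cubic is smooth. Hence $\widetilde{X}$ is normal. The set we removed has codimension at least two in the affine hypersurface, so the section ring of $H$ is $R(a;A_4,A_6)$. In particular $H^0(H)$ has the basis $z_iu^jv^{a_i-j}$, which shows that $\Bs|H| = \Gamma$ and that the image is $W$. The sections $xu^jv^{2g-4-j}$ show that $|2H|$ is free.

An $H$--trivial curve dominates $\PN_1$. So $x$, $y$ and $z_1$ have negative degree on it and vanish there. It therefore lies in
\[\Xi = \{z_1 = x = y = 0\},\]
which has codimension two in $\widetilde{X}$ and misses $\Gamma$. Consequently $\widetilde{X} \to X(a;A_4,A_6)$ is small, $H$ descends, and we obtain a Mukai pair with base locus $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{can}]
We may work on $\widetilde{X}$, or on the affine hypersurface above it. Put $e_i = a_i - g + 2$, so $e_1 \ge 0$. The coefficient of $\prod z_i^{k_i}$ in $A_4$ or $A_6$ is a form of degree $\sum k_ie_i$ in $u,v$. Below, $\tau$ denotes a local coordinate on $\PN_1$.

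Take $A_4 = 0$ and $A_6 = b(u,v)z_1^6$, where $b \ne 0$ has no multiple root. The singularities have local equations $y^2 = x^3 + z^6$ and $y^2 = x^3 + \tau z^6$. In both cases the branch divisor has lc threshold $\frac13 + \frac16 = \frac12$, so $\widetilde{X}$ is log canonical.

Since $a_1 \in \{g, g-1, g-2\}$, the types listed in the theorem are exactly those with
\[5e_1 + e_2 \ge 0.\]
If $5e_1 + e_2 < 0$, then also $3e_1 + e_2 < 0$, so $z_1^4$ divides $A_4$ and $z_1^6$ divides $A_6$. The blowup of $\Xi$ with weights $(1,2,3)$ for $(z_1,x,y)$ then has a divisor of negative discrepancy, and $\widetilde{X}$ is not canonical.

If $5e_1 + e_2 \ge 0$, take
\begin{equation} \label{ex}
A_4 = 0, \qquad A_6 = z_1^5\big(b(u,v)z_1 + c(u,v)z_2\big),
\end{equation}
where $bc \ne 0$ has no multiple root. Up to a smooth factor, the singularities are among
\[y^2 = x^3 + z^5, \qquad y^2 = x^3 + z^5w, \qquad y^2 = x^3 + z^5(z + \tau w).\]
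The first is $E_8$. The other two are quasihomogeneous, with weights $(3,2,1,1)$ for $(y,x,z,w)$ and $(6,4,2,1,1)$ for $(y,x,z,\tau,w)$. Outside the origin each has only singularities occurring earlier in the list, and the sum of the weights exceeds the degree. By Flenner's criterion (\cite{Fl}) these two conditions imply rational, hence canonical, singularities.
\end{proof}

\begin{remark} \label{gap}
Let $n = 3$ and $a = (g-1,1)$ with $4 \le g \le 8$. Then (\ref{ex}), with $\deg b = 6$ and $\deg c = 8-g$, defines a canonical Gorenstein Fano threefold $X = \widetilde{X}$ with $\Bs|{-}K_X| \simeq \PN_1$ and $W \simeq \Sigma_{g-2}$. No such $W$ occurs in \cite[Theorem~1.1]{JR}.

In the last section of \cite{JR}, an extremal contraction of the blowup of $X$ along $\Gamma$, negative on the surface $\{z_1 = 0\}$, is taken to contract this surface. In our examples that step fails. Already on $X$, the divisor $H - F$ is nef and vanishes only on the curve $\Xi$, and ${-}K_X\cdot \Xi = 1$. So $\Xi$ spans a $K$--negative extremal ray, on $X$ and on the blowup, whose contraction is small. Note that $X$ is singular along all of $\Xi$.
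\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Case $g \ge 3$} \label{curve}

We return to the situation at the end of section~\ref{ladder}. The following completes the proof of Theorem~\ref{main}.

\begin{proposition}
If $g \ge 3$, then $R(X) \simeq R(a;A_4,A_6)$ with $a, A_4, A_6$ as in Theorem~\ref{main}, ii).
\end{proposition}

\begin{proof}
The curves contracted by $S' \to S$ are trivial on $\Gamma + gf$, hence disjoint from $\Gamma$. So $S$, and therefore $X$, is smooth along $\Gamma$, and $\Gamma$ is the base scheme of $|H|$. By Lemma~\ref{SD} and Proposition~\ref{lift}, $|2H|$ is free.

\vspace{0.2cm}

1.)~{\em The scroll.} The bundle $\sE = N^*_{\Gamma/X}(H)$ is an extension
\[0 \lra \sO_{\Gamma}^{\oplus d} \lra \sE \lra \sO_{\Gamma}(g) \lra 0.\]
The subbundle is generated by $s_1, \dots, s_d$, and $H^0(S,H) = H^0(\sO_{\Gamma}(g))$. Hence $\sE = \bigoplus \sO(a_i)$ with $a_1 \ge \dots \ge a_{n-1} \ge 0$ and $\sum a_i = g$, and
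\begin{equation} \label{iso}
H^0(X,H) \simeq H^0(\Gamma,\sE).
\end{equation}
Let $X_{\Gamma}$ be the blowup of $\Gamma$, with exceptional divisor $E = \PF(a)$. Then $M = H - E$ is free and $K_{X_{\Gamma}} \sim -dM$. Restricting to $S$ gives $M^n = (gf)^2 = 0$. By (\ref{iso}), the morphism $\varphi$ defined by $|M|$ maps $E$ birationally onto the scroll $W$ of type $a$. So $\varphi(X_{\Gamma}) = W$.

As $X_{\Gamma}$ is normal, the general fiber of $\varphi$ is a smooth curve with trivial canonical bundle. Each of its components meets $E$, because $H$ is ample on $X$, and $E$ has degree one on the fiber. Thus the generic fiber is an elliptic curve over $\KC(E)$, with origin given by $E$.

\vspace{0.2cm}

2.)~{\em A retraction onto $E$.} Let $u,v,z_i$ be the bihomogeneous coordinates of $E$, and let $s_{ij} \in H^0(X,H)$ correspond to $z_iu^jv^{a_i-j}$. Regard $\tau = u/v \in \KC(W)$ as a rational function on $X$. Then $s_{ij} = \tau^js_{i0}$. At a point of $\Gamma$ where $v \ne 0$, the $s_{i0}$ are part of a regular system of parameters. Near this point the polar divisor $N$ of $\tau$ satisfies $a_iN \le {\rm div}(s_{i0})$ for all $i$. Since $\sum a_i \ge 2$, we get $N = 0$. The same holds with $u$ and $v$ interchanged.

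So $(u:v)$ is a morphism near $\Gamma$. Since $E$ embeds in $W \times \PN_1$, the pair $(\varphi,(u:v))$ defines a morphism
\[r\colon U \lra E\]
on a neighborhood $U$ of $E$. It is the identity on $E$, hence smooth after shrinking $U$. On $E$ let $F$ be the class of a fiber over $\Gamma$, and put $L = M - (g-2)F$. From $K_E = -(d+1)M + (g-2)F$ we obtain $\omega_{U/E} \simeq r^*L$.

\vspace{0.2cm}

3.)~{\em The Weierstrass equation.} A local generator of $L$ on $E$ gives a nowhere vanishing relative $1$--form $\eta$. It extends to a regular form on the generic fiber of $\varphi$, since $K_{X_{\Gamma}} \sim -dM$ holds globally. There is a unique formal function $\zeta$ vanishing on $E$ with $d\zeta = \eta$, and the completion of $\sO_U$ along $E$ is locally $\sO_E[[\zeta]]$. On the generic fiber we have the Weierstrass functions
\[x = \wp(\zeta) = \zeta^{-2} - \frac{A_4}{5}\zeta^2 - \frac{A_6}{7}\zeta^4 + \cdots, \qquad y = -\tfrac{1}{2}\wp'(\zeta) = \zeta^{-3} + \cdots.\]
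They satisfy $y^2 = x^3 + A_4x + A_6$ with $4A_4^3 + 27A_6^2 \ne 0$, and their Laurent coefficients are polynomials in $A_4, A_6$. Under a change of the generator, $x, y, A_4, A_6$ transform as rational sections of $2L, 3L, 4L, 6L$.

For $m = 0, 2, 3, \dots$ let $w_m$ be the monomial $x^iy^j$ with $2i + 3j = m$ and $j \le 1$. An element $s \in H^0(X,tH)$ is a section of $tM$ with a pole of order at most $t$ along $E$. Restricting it to the generic fiber, we can write uniquely
\[s = \sum_{m \le t} c_mw_m,\]
where $c_m$ is a rational section of $tM - mL$ on $E$. All Laurent coefficients of $s$ with respect to $\zeta$ are regular on $E$.

First let $t = 2$. The coefficients of $\zeta^{-2}$, $\zeta^2$ and $\zeta^4$ in $s = c_2x + c_0$ are $c_2$, ${-}c_2A_4/5$ and ${-}c_2A_6/7$. Since $|2H|$ is free, $c_2$ can be made nonzero at any given point of $E$. Hence $A_k \in H^0(E,kL)$, i.e., $A_k$ is a polynomial in $u,v,z$ of bidegree $(k,k(2-g))$. One of them is nonzero, so $a_1 \ge g-2$.

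Now $w_m = \zeta^{-m} + \cdots$ has regular coefficients. For arbitrary $t$, descending induction on $m$ shows that every $c_m$ is regular, i.e., a polynomial of bidegree $(t-m,m(g-2))$. We have found an injective homomorphism of graded rings
\begin{equation} \label{inj}
R(X) \lra R(a;A_4,A_6).
\end{equation}

4.)~{\em Dimension count.} In degree $t$ the right hand side of (\ref{inj}) has dimension
\[\sum_{0 \le m \le t,\ m \ne 1} h^0\big(\PN_1, S^{t-m}\sE \otimes \sO(m(g-2))\big).\]
No $H^1$ occurs, so this depends only on the rank and the degree of $\sE$. We may thus compute it for $\sO(g) \oplus \sO^{\oplus d}$. Since
\[\sum_{0 \le m \le t,\ m \ne 1}(tg - 2m + 1) = (g-1)t^2 + 2 = h^0(S,tH) \qquad (t > 0),\]
the result is the Hilbert function of $R(S)[s_1, \dots, s_d]$. In particular $X(a;A_4,A_6)$ has degree $2g-2$. By Proposition~\ref{lift}, $R(X)$ has the same Hilbert function, so (\ref{inj}) is an isomorphism.
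\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{BCHM}

\bibitem[Am]{Am} F. Ambro, {\em Ladders on Fano varieties}, J. Math. Sci. (New York) {\bf 94} (1999), 1126--1135.

\bibitem[AT]{AT} M. Andreatta, L. Tasin, {\em Fano--Mori contractions of high length on projective varieties with terminal singularities}, Bull. London Math. Soc. {\bf 46} (2014), 185--196.

\bibitem[BHN]{BHN} M. C. Beltrametti, A. H\"oring, C. Novelli, {\em Fano varieties with small non--klt locus}, Int. Math. Res. Not. (2015); numbering as in arXiv:1309.5342.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem[Fl]{Fl} H. Flenner, {\em Rationale quasihomogene Singularit\"aten}, Arch. Math. {\bf 36} (1981), 35--44.

\bibitem[Fn]{Fn} O. Fujino, {\em Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. {\bf 47} (2011), 727--789.

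\bibitem[FG1]{FG1} O. Fujino, Y. Gongyo, {\em On canonical bundle formulas and subadjunctions}, Michigan Math. J. {\bf 61} (2012), 255--264.

\bibitem[FG2]{FG2} O. Fujino, Y. Gongyo, {\em On the moduli b--divisors of lc--trivial fibrations}, Ann. Inst. Fourier {\bf 64} (2014), 1721--1735.

\bibitem[Fu1]{Fu1} T. Fujita, {\em Remarks on quasi--polarized varieties}, Nagoya Math. J. {\bf 115} (1989), 105--123.

\bibitem[Fu2]{Fu2} T. Fujita, {\em Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. {\bf 155}, Cambridge Univ. Press, 1990.

\bibitem[H\"o]{Ho} A. H\"oring, {\em The sectional genus of quasi--polarised varieties}, Arch. Math. {\bf 95} (2010), 125--133.

\bibitem[Ish]{Ish} S. Ishii, {\em Quasi--Gorenstein Fano 3--folds with isolated non--rational loci}, Compositio Math. {\bf 77} (1991), 335--341.

\bibitem[Isk]{Isk} V. A. Iskovskikh, {\em Fano 3--folds I}, Math. USSR Izv. {\bf 11} (1977), 485--527.

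\bibitem[JR]{JR} P. Jahnke, I. Radloff, {\em Gorenstein Fano threefolds with base points in the anticanonical system}, Compositio Math. {\bf 142} (2006), 422--432.

\bibitem[Ka]{Ka} M. Kawakita, {\em Inversion of adjunction on log canonicity}, Invent. Math. {\bf 167} (2007), 129--133.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Me]{Me} M. Mella, {\em Existence of good divisors on Mukai varieties}, J. Algebraic Geom. {\bf 8} (1999), 197--206.

\bibitem[Re]{Re} M. Reid, {\em Projective morphisms according to Kawamata}, Warwick preprint, 1983.

\bibitem[SD]{SD} B. Saint--Donat, {\em Projective models of K--3 surfaces}, Amer. J. Math. {\bf 96} (1974), 602--639.

\bibitem[Sh]{Sh} V. V. Shokurov, {\em Smoothness of the general anticanonical divisor on a Fano 3--fold}, Math. USSR Izv. {\bf 14} (1980), 395--405.

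\bibitem[Um]{Um} Y. Umezu, {\em On normal projective surfaces with trivial dualizing sheaf}, Tokyo J. Math. {\bf 4} (1981), 343--354.

\end{thebibliography}

\end{document}
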